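# Kurzweil's theorem on fractals and non-expanding random walks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a local limit theorem for non-expanding random walks on the space of affine lattices, along the orbit of an arbitrary lattice. We deduce that for every real matrix $A$, the set of shifts $b$ for which $Aq+b$ is $\psi$-approximable has the same measure, zero or one, for a self-similar measure as for Lebesgue measure. Here $\psi$ is any monotone function that beats the Dirichlet rate by a power of a logarithm, and the measure is generated by homotheties with algebraic ratios, outside an explicit resonant case. This gives a Khintchine dichotomy and a counting theorem on fractals with the matrix fixed.

**Contents.** 1. Introduction. 2. Random walks. 3. Basic facts. 4. Arithmetic times. 5. Digits. 6. Proof of Theorem 1.2. 7. Application to homogeneous dynamics. 8. Diophantine approximation.

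## 1. Introduction

This paper proves an effective equidistribution theorem for non-expanding random walks on the space of affine lattices. From it we derive a strong Borel–Cantelli theorem for the diagonal flow, and then a metric theory of inhomogeneous approximation in which the matrix is fixed and the shift lies on a fractal.

Homogeneous approximation on self-similar sets was understood in two stages. Simmons and Weiss [SW] showed that badly approximable points form a null set. The full Khintchine dichotomy came later, through the work of Khalil and Luethi [KL] and of Bénard, He and Zhang [BHZ1, BHZ2]. For a fixed matrix and a moving shift, Aggarwal and Ghosh [AG] reached the first stage, for Birkhoff generic matrices. They pointed out that the relevant random walk has a contracting direction, which puts it outside the scope of methods based on expansion. Here we carry out the second stage, with no genericity assumption.

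The precise statements follow.

### Random walks

Fix $m,n\ge1$, and put $d=m+n$, $\omega=m/n$ and
$$a_t=\operatorname{diag}(e^tI_m,\ e^{-\omega t}I_n).$$
We write $|\cdot|$ for the supremum norm and $\langle\cdot\rangle$ for the distance to the nearest integer vector.

Let $\phi_\ell(x)=r_\ell x+\tau_\ell$, $\ell\in E$, be finitely many maps of $\mathbb R^m$, with real ratios $0<|r_\ell|<1$. Let $(p_\ell)$ be a positive probability vector, and let $\mu=\sum p_\ell(\phi_\ell)_*\mu$ be the self-similar probability measure.

Suppose that the ratios are algebraic, and let $F\subset\mathbb R$ be the field they generate. For a place $u$ of $F$, let $|\cdot|_u$ extend the corresponding standard absolute value of $\mathbb Q$, and put
$$\chi_u=-\sum_\ell p_\ell\log|r_\ell|_u .$$
Let $u_0$ be the place given by $F\subset\mathbb R$.

**Definition 1.1.** The system is *resonant* if $\chi_u=0$ for every finite $u$ and $\chi_u=-\omega\chi_{u_0}$ for every infinite $u\ne u_0$. The measure $\mu$ is *admissible* if the ratios are algebraic, the system is not resonant, and the fixed points of the $\phi_\ell$ lie in no affine hyperplane.

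By the product formula, resonance forces $[F:\mathbb Q]=1+n/m$. So it never occurs for rational ratios, or when $m\nmid n$. The translations are arbitrary and no separation condition is imposed. The natural measures on the middle-third Cantor set, the Sierpiński gasket and the Sierpiński carpet are admissible, and so is Lebesgue measure on $[0,1]^m$.

Consider the walk on affine lattices which applies $(x,y)\mapsto((x+\tau_\ell)/r_\ell,\ |r_\ell|^\omega y)$ with probability $p_\ell$. For positive ratios this is the walk of [AG]. Started at a lattice $\Lambda$, it follows $a_t(\Lambda+(b,0))$, with $b$ of law $\mu$, up to a sign and a bounded translation. We state our theorem for this latter point, which lives in the torus $\mathbb R^d/a_t\Lambda$.

Write vectors of the dual lattice $\Lambda^*$ as $v=(\xi_v,\zeta_v)\in\mathbb R^m\times\mathbb R^n$, and set
$$|v|_t=\max(e^{-t}|\xi_v|,\ e^{\omega t}|\zeta_v|),\qquad \mathcal B_t(R)=\{v\in\Lambda^*:|v|_t\le R\},\qquad \Delta(t)=\min_{0\ne v\in\Lambda^*}|v|_t .$$

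**Theorem 1.2.** *Let $\mu$ be admissible. There is $\kappa\in(0,1]$ such that for all $B\ge1$ and $\varepsilon\in(0,1)$ there are $c>0$ and $T_0$ with the following property.*

*Let $\Lambda\subset\mathbb R^d$ be any lattice and let $T\ge T_0$. Let $\mathcal T\subset[T,2T]$ be a $1$-separated set on which $\Delta(t)\ge T^{-B}$. Then for $t\in\mathcal T$ there are decompositions $\mu=\mu_t'+\mu_t''$ into nonnegative measures, and numbers $\pi_t\ge0$ with $\sum_{t\in\mathcal T}\pi_t\le T^\varepsilon$, such that:*

*(a) $\displaystyle\sum_{0\ne v\in\mathcal B_t(T^B)}|\widehat{\mu_t'}(\xi_v)|\le T^{-c}$;*

*(b) $\mu_t''\{b:\langle\xi\cdot b+y\rangle\le\eta\}\le\pi_t\eta^\kappa$ whenever $|\xi|\ge1$, $y\in\mathbb R$ and $1/T\le\eta\le1$. In particular, $\mu_t''$ has mass at most $\pi_t$.*

**Corollary 1.3.** *In this setting, let $t\in\mathcal T$, and let $f\ge0$ be a Lipschitz function on $\mathbb R^d/a_t\Lambda$ with mean $\bar f$. Then for every $z\in\mathbb R^d$,*
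$$\Big|\int f(z+(e^tb,0))\,d\mu(b)-\bar f\Big|\le T^{-c}\bar f+O(T^{-B}\operatorname{Lip}f)+\pi_t\sup f .$$

**Remark 1.4.** The first error term is relative, so the corollary sees targets of any polynomial size. Exceptional times do occur (see the proof of Theorem 1.10(ii)). For the applications it matters that their total weight is $T^\varepsilon$ and not merely $o(T)$.

### Diophantine approximation

For a real $m\times n$ matrix $A$ and a non-increasing $\psi:[1,\infty)\to(0,\infty)$, put
$$W_A(\psi)=\{b\in\mathbb R^m:\ \langle Aq+b\rangle<\psi(|q|)\text{ for infinitely many }q\in\mathbb Z^n\setminus\{0\}\}.$$
Let $\Lambda_A=\{(Aq+p,q):p\in\mathbb Z^m,\ q\in\mathbb Z^n\}$, and let $\operatorname{Leb}$ be Lebesgue measure on $[0,1]^m$. The next theorem is our main result.

**Theorem 1.5.** *Let $\mu$ be admissible and let $A$ be any real $m\times n$ matrix. Let $\psi$ be non-increasing, and suppose that for some $\delta>0$,*
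$$\psi(q)\ll q^{-n/m}(\log 2q)^{-\delta}. \tag{1.1}$$
*Then $\mu(W_A(\psi))=\operatorname{Leb}(W_A(\psi))\in\{0,1\}$.*

**Remark 1.6.** The known Lebesgue criteria therefore carry over to $\mu$. For example, let $m=n=1$ and let $\alpha$ be irrational, with continued fraction denominators $q_k$. By the theorem of Fuchs and Kim [FK], under (1.1) the measure $\mu(W_\alpha(\psi))$ is $0$ or $1$ according as
$$\sum_k\ \sum_{q_k\le q<q_{k+1}}\min\{\psi(q),\langle q_k\alpha\rangle\}$$
converges or diverges. In all dimensions, Kim and Neckrasov [KN] give a criterion under a mild regularity condition on $\psi$.

Call $A$ *recurrent* if, for some compact set $\mathcal C$ of lattices, the set $\{t\in\mathbb N:a_t\Lambda_A\in\mathcal C\}$ has positive lower density. Birkhoff generic matrices are recurrent. So are badly approximable matrices, whose forward orbits are bounded [D].

**Theorem 1.7.** *Let $\mu$ be admissible, and suppose that $q^n\psi(q)^m$ is non-increasing.*

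*(i) If $\sum q^{n-1}\psi(q)^m<\infty$, then $\mu(W_A(\psi))=0$ for every $A$.*

*(ii) If $\sum q^{n-1}\psi(q)^m=\infty$, then $\mu(W_A(\psi))=1$ for every recurrent $A$.*

**Remark 1.8.** For admissible $\mu$, part (ii) contains the result of [AG] that badly approximable shifts are null when $A$ is Birkhoff generic. Fubini's theorem and the inhomogeneous Khintchine–Groshev theorem give the dichotomy for almost every $A$, but say nothing about a given $A$. To our knowledge, both parts are new already for $A=\sqrt2$ and the middle-third Cantor measure.

**Theorem 1.9.** *Let $\mu$ be admissible and $A$ badly approximable. Let $\psi$ be non-increasing, satisfy (1.1), and have $\sum q^{n-1}\psi(q)^m=\infty$. Then for $\mu$-almost every $b$, as $Q\to\infty$,*
$$\#\{q\in\mathbb Z^n:0<|q|\le Q,\ \langle Aq+b\rangle<\psi(|q|)\}\sim\sum_{0<|q|\le Q}(2\psi(|q|))^m .$$

Neither non-resonance nor (1.1) can be dropped. When $m=n=1$ and all ratios equal $r$, resonance means exactly that $r$ is a quadratic unit.

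**Theorem 1.10.** *Let $m=n=1$.*

*(i) For every real quadratic unit $\alpha>1$ there is a non-atomic self-similar measure $\mu$ with ratio $1/\alpha$ such that $\mu(W_\alpha(\psi))=1$ for $\psi(q)=q^{-1}(\log2q)^{-2}$.*

*(ii) There are a badly approximable $\alpha$ and a non-increasing $\psi$, with $\psi(q)\ll(q\log\log q)^{-1}$ for large $q$, such that $W_\alpha(\psi)$ has full Lebesgue measure but is disjoint from a translate of the middle-third Cantor set.*

**Remark 1.11.** Our class of measures is narrower than that of [AG], which allows rotations, compact alphabets and fractals inside hyperplanes. Transcendental ratios are covered only when $\mu$ has power Fourier decay (Remark 6.1). We do not know whether Theorem 1.5 holds for all transcendental ratios.

### Previous work

Kurzweil [K] proved the Lebesgue dichotomy for badly approximable $A$ and all non-increasing $\psi$. It was extended to other matrices in [FK, KN]. Moshchevitin, Rao and Shapira [MRS] asked about badly approximable shifts for other measures, and [AG] addressed that question for fractals. Beresnevich, Simmons and Velani [BSV] obtained Khintchine-type results for shifts on nondegenerate manifolds, under Diophantine conditions on $A$.

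The closest work in method concerns dyadic approximation in the Cantor set. Allen, Chow and Yu [ACY] linked it to digit changes in base $3$, and Chow and Yu [CY] proved Velani's conjecture. From these papers and from Stewart [St] we take the idea of looking for digits in geometrically growing windows. Their frequencies are multiples of powers of an integer, so linear forms in logarithms and congruences are available. Ours come from an arbitrary real matrix, and Proposition 4.2 replaces these tools.

Lemma 5.1 is a form of Pisot's classical argument; compare [VY]. The conditioning in Section 6 is that of [SSS]. The use of dissociated sets in Lemma 5.2 is in the spirit of Chang [C].

### Structure of the paper

Sections 2–6 prove Theorem 1.2. For orientation, take $m=n=1$ and the Cantor measure. The frequencies $\xi_v$ are then small combinations of consecutive continued fraction denominators. A large Fourier coefficient forces long gaps in the ternary expansion of $\xi_v$.

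Section 4 shows that such gaps occur at few times. Otherwise, the parts of the expansions above the gaps would define a linear map on a sublattice of $\Lambda^*$, and the norms of this map at the various places would force resonance. Section 5 shows that at the remaining times every frequency has $\gg\log T$ digits, and all but $(\log T)^{O(1)}$ frequencies are negligible. Section 6 completes the proof.

Section 7 proves the Borel–Cantelli theorem, using only Theorem 1.2, its consequence (6.3), and Lemma 3.1. Section 8 deduces the Diophantine statements.

## 2. Random walks

### 2.1. Notation

In Sections 2–6 we keep the data of Theorem 1.2. The parameter $T$ is large in terms of all other constants, independently of $\Lambda$. Unless stated otherwise, implied constants depend only on $m$, $n$ and the system $(\phi_\ell,p_\ell)$. By packing,
$$\#\mathcal B_t(R)\le(2RT^B+1)^d\qquad(t\in\mathcal T). \tag{2.1}$$

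Let $w=(w_1,w_2,\dots)$ have independent letters of law $(p_\ell)$. Put $\rho_j=r_{w_1}\cdots r_{w_j}$, with $\rho_0=1$. Then $b=\sum_{j\ge0}\rho_j\tau_{w_{j+1}}$ has law $\mu$. Let $\rho(t)$ be the first $\rho_j$ of modulus at most $e^{-t}$.

If $z_\ell$ is the fixed point of $\phi_\ell$, then $\phi_\ell\phi_{\ell'}-\phi_{\ell'}\phi_\ell$ is the constant vector $(1-r_\ell)(1-r_{\ell'})(z_\ell-z_{\ell'})$. Choose a basis $\mathbf d_1,\dots,\mathbf d_m$ of $\mathbb R^m$ among these vectors. Choose also a $\mathbb Q$-basis $\gamma_1,\dots,\gamma_g$ of $F$ consisting of products of ratios. For $\xi\in\mathbb R^m$ set
$$\tilde\xi=(\xi\cdot\mathbf d_i)_{i\le m},\qquad \|\xi\|=\max_{a,i}\langle\gamma_a\,\xi\cdot\mathbf d_i\rangle .$$
Then $|\tilde\xi|\asymp|\xi|$, and $\|\cdot\|$ is symmetric and subadditive.

For $\beta$ in $F$ or $F^m$, let $\operatorname{ht}(\beta)$ be the least $H\ge0$ such that $|\beta|_u\le e^H$ for all infinite $u$, and $q\beta$ is integral for some integer $1\le q\le e^H$. The height of a product is at most the sum of the heights. The same holds for a sum, up to $\log2$. Taking the norm of a nonzero coordinate of $q\beta$ gives Liouville's inequality
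$$\big|\log|\beta|_u\big|\le2g\operatorname{ht}(\beta)\qquad(\beta\ne0,\ u\text{ any place}). \tag{2.2}$$
Also,
$$\operatorname{ht}(\rho_j/\rho_{j'})\ll|j-j'|\ll\big|\log|\rho_j/\rho_{j'}|\big|. \tag{2.3}$$

Call $w$ *typical* if for all $u$ and all $0\le j<j'\le T^2$,
$$\big|\log|\rho_{j'}/\rho_j|_u+(j'-j)\chi_u\big|\le(j'-j)^{1/2}\log T.$$
Only finitely many places are involved. By Hoeffding's inequality, $w$ is typical with probability at least $1-T^{-4}$. Put $\sigma_u=\chi_u/\chi_{u_0}$. For typical $w$ and $j,j'$ in this range,
$$|\rho_{j'}/\rho_j|=e^{-s}\quad\Longrightarrow\quad\log|\rho_{j'}/\rho_j|_u=-\sigma_us+O(s^{1/2}\log T). \tag{2.4}$$

## 3. Basic facts

The first lemma is standard. It uses only the condition on fixed points.

**Lemma 3.1.** *There is $\kappa\in(0,1]$ such that $\mu\{b:\langle\xi\cdot b+y\rangle\le\eta\}\ll\eta^\kappa$ for all $|\xi|\ge1$, $y\in\mathbb R$ and $\eta>0$.*

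*Proof.* Let $r_*=\min|r_\ell|$. Condition on the letters up to the first $j$ with $|\rho_j\xi|\le1/r_*$. This reduces the claim to the case $1\le|\xi|\le1/r_*$. Then $\xi\cdot b$ is bounded on $\operatorname{supp}\mu$, so it suffices to treat a single slab $S=\{|\xi\cdot b+y|\le\eta\}$.

The fixed points lie in no hyperplane. Hence there are $h\in\mathbb N$ and $\vartheta>0$ such that, for these $\xi$, every slab $\{|\xi\cdot b+y'|\le\vartheta\}$ misses one of the sets $\phi_\ell^h(\operatorname{supp}\mu)$. Suppose that $\eta\le\vartheta r_*^{jh}$. Given the first $jh$ letters, the next $h$ letters then force $b\notin S$ with probability at least $\min p_\ell^h$. Iterating over $j$ proves the lemma. ∎

**Lemma 3.2.** *Let $H\ge2$, and let $\Gamma\subset\mathbb R^d$ be a lattice with no nonzero vector shorter than $1/H$. Let $v_1,\dots,v_r\in\Gamma$ be independent, of norm at most $H$, with span $V$. Then every $v=\sum x_iv_i\in V$ has $|x_i|\le H^{O(1)}|v|$. There is a positive integer $q\le H^{O(1)}$ such that $qx_i\in\mathbb Z$ whenever $v\in V\cap\Gamma$.*

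*Proof.* By Minkowski's theorem, $V\cap\Gamma$ has covolume $\gg H^{-r}$. Thus $H^{-r}\ll|v_1\wedge\dots\wedge v_r|\ll H^r$. Apply Cramer's rule, and let $q$ be the index of $\sum\mathbb Zv_i$ in $V\cap\Gamma$. ∎

**Lemma 3.3.** *Let $V\subset\mathbb R^d$ be a subspace, let $\lambda:V\to\mathbb C^m$ be a nonzero real-linear map, and put $\|\lambda\|_t=\sup_{v\ne0}|\lambda(v)|/|v|_t$. Up to $O(1)$, the function $\log\|\lambda\|_t$ is continuous and piecewise affine, with slopes in $\{1,-\omega\}$ and at most $d^2$ break points.*

*Proof.* The squared Euclidean norms of $\xi_v$ and $\zeta_v$ are quadratic forms on $V$ with positive definite sum. Choose a basis $(v_i)$ orthogonal for both. Then $|\sum x_iv_i|_t\asymp\max|x_i||v_i|_t$, so
$$\|\lambda\|_t\asymp\max_i|\lambda(v_i)|\min\big(e^t/|\xi_{v_i}|,\ e^{-\omega t}/|\zeta_{v_i}|\big).$$
The graph of the logarithm of the right side lies in a union of at most $d$ lines of slope $1$ and $d$ lines of slope $-\omega$. ∎

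## 4. Arithmetic times

Put $\varepsilon_1=\varepsilon/5$. Let $K$ be a large integer and let $J_k=K^k$. A *level* is an integer $k$ with $T^{\varepsilon_1}\le J_k$ and $J_{k+1}\le T$. The number $N$ of levels satisfies $K^N\le T$ and $N\gg_K\log T$. Any fixed multiple of $\log T$ is smaller than $J_k$ at every level.

Let $\mathcal Y=F^m$ if $\chi_u\le0$ for all $u\ne u_0$, and let $\mathcal Y=\{0\}$ otherwise.

**Definition 4.1.** A vector $x\in\mathbb R^m$ is *$(k,C)$-arithmetic* if there is $\beta\in\mathcal Y$ with
$$\operatorname{ht}(\beta)\le CJ_k,\qquad|x-\beta|\le e^{CJ_k-J_{k+1}}.$$
Let $X_t(C)$ be the set of $\gamma\in F$ with the following property: for some nonzero $v\in\mathcal B_t(2T^B)$, the vector $\gamma\tilde\xi_v$ is $(k,C)$-arithmetic at all but at most $\varepsilon_1N$ levels $k$.

Multiplying a $(k,C)$-arithmetic vector by an element of $F$ of height at most $C'J_k$ gives a $(k,C+C')$-arithmetic vector. The sum of two $(k,C)$-arithmetic vectors is $(k,2C+1)$-arithmetic.

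**Proposition 4.2.** *Let $C\ge1$, and let $K$ be large in terms of $C$ and $\varepsilon$. Then for every typical $w$,*
$$\#\{t\in\mathcal T:\rho(t)\in X_t(C)\}\le T^{4\varepsilon_1}.$$

We first treat a single level $k$. Say that $t\in\mathcal T$ is *$C$-adapted* to a nonzero subspace $V$ if $V$ has a basis of vectors $v\in\Lambda^*$ such that $|v|_t\le e^{CJ_k}$ and $\rho(t)\tilde\xi_v$ is $(k,C)$-arithmetic.

**Lemma 4.3.** *For every $C$ there is $C_1$, independent of $K$, such that the following holds for typical $w$. An interval of length $J_{k+1}/C_1$ cannot contain $d^2+2$ times which are $C_1J_k$-separated and $C$-adapted to the same subspace.*

*Proof.* Write $J=J_k$ and $J'=J_{k+1}$. Implied constants may depend on $C$, but not on $C_1$ or $K$. Suppose that $t_0<\dots<t_{d^2+1}$ are such times for a subspace $V$, and put $H=t_{d^2+1}-t_0$. Then
$$C_1J\le H\le J'/C_1,\qquad\Delta(t_j)\ge e^{-J}.$$
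Let $(v_{j,i})_i$ be the basis at time $t_j$, and let $\beta_{j,i}\in\mathcal Y$ approximate $\rho(t_j)\tilde\xi_{v_{j,i}}$ as in Definition 4.1.

*Step 1: $\beta_{1,1}\ne0$.* Otherwise $v=v_{1,1}$ would satisfy
$$e^{-t_0}|\xi_v|\le e^{O(J)+H-J'},\qquad e^{\omega t_0}|\zeta_v|\le e^{CJ-\omega C_1J}.$$
For large $C_1$ this contradicts $\Delta(t_0)\ge e^{-J}$. In particular $\mathcal Y\ne\{0\}$, so $\sigma_u\le0$ for all $u\ne u_0$.

*Step 2: the approximants come from one linear map.* On the rational span of $V\cap\Lambda^*$, define a $\mathbb Q$-linear map $\lambda$ to $F^m$ by $\lambda(v_{0,i})=\beta_{0,i}/\rho(t_0)$. We claim that
$$\lambda(v_{j,i})=\beta_{j,i}/\rho(t_j)\quad\text{for all }j,i. \tag{4.1}$$
We have $|v_{j,i}|_{t_0}\le e^{O(H)}$. Lemma 3.2, applied to $a_{-t_0}\Lambda^*$, gives $v_{j,i}=\sum_{i'}x_{i'}v_{0,i'}$ with rational $x_{i'}$ of height $O(H)$. By (2.3), the vector
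$$\beta_{j,i}-\frac{\rho(t_j)}{\rho(t_0)}\sum_{i'}x_{i'}\beta_{0,i'}$$
has height $O(H)$. The expression vanishes if each $\beta$ is replaced by the real vector it approximates, so its norm is at most $e^{O(H)-J'}$. For large $C_1$, it is zero by (2.2). This proves (4.1).

*Step 3: the norms of $\lambda$.* By Steps 1 and 2, $\lambda\ne0$. So for each $j$ some $\beta_{j,i}$ is nonzero, and (2.2) gives
$$\max_i|\lambda(v_{j,i})|_u=e^{O(J)}|\rho(t_j)|_u^{-1}.$$

For finite $u$, let $n_u(t)=\max\{|\lambda(v)|_u:v\in V\cap\Lambda^*\}$, which does not depend on $t$. For infinite $u$, compose $\lambda$ with an embedding defining $u$, extend it real-linearly to $V$, and let $n_u(t)$ be its norm as in Lemma 3.3. In both cases Lemma 3.2 yields
$$\log n_u(t_j)=-\log|\rho(t_j)|_u+O(J).$$
Together with (2.4), this gives
$$\frac{\log n_u(t_{j+1})-\log n_u(t_j)}{t_{j+1}-t_j}=\sigma_u+O(C_1^{-1}+J^{-1/2}\log T).$$

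For finite $u$ the left side is zero. For infinite $u$, one of the $d^2+1$ intervals $(t_j,t_{j+1})$ contains no break point. For that $j$, the left side is within $O(1/J)$ of $1$ or $-\omega$.

The $\sigma_u$ take only finitely many values. So for large $C_1$ and $T$ we obtain $\sigma_u=0$ at finite places and $\sigma_u\in\{1,-\omega\}$ at infinite places. With Step 1, this says that the system is resonant, a contradiction. ∎

*Proof of Proposition 4.2.* For each $t$ being counted, choose a vector $v_t$ as in Definition 4.1. Let $S_t$ be the set of levels $k$ at which $\rho(t)\tilde\xi_{v_t}$ is $(k,C)$-arithmetic. At the cost of a factor $2^N$, restrict to the set $\mathcal X$ of those $t$ for which $S_t$ equals a given set $S$. For an interval $I$, let $V(I)$ be the span of $\{v_t:t\in\mathcal X\cap I\}$.

Use the tree of intervals $[iJ_k,(i+1)J_k)$, in which every interval has $K$ children. Let $k\in S$, and let $I$ be an interval of length $J_{k+1}$ meeting $\mathcal X$. Suppose that a child $I'$ has $V(I')=V(I)$. For $t,t'\in\mathcal X\cap I'$ we have
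$$|v_{t'}|_t\le e^{O(J_k)},\qquad\operatorname{ht}(\rho(t)/\rho(t'))=O(J_k).$$
Hence every $t\in\mathcal X\cap I'$ is $(C+O(1))$-adapted to $V(I)$. By Lemma 4.3, the number of such children is at most a constant $C_2$ independent of $K$.

Each $t\in\mathcal X$ determines a descending chain of intervals. Call the level $k$ *free* for $t$ if $k\notin S$, or if $V(\cdot)$ shrinks between the lengths $J_{k+1}$ and $J_k$. At most $\varepsilon_1N+d$ levels are free. Thus $t$ is determined by:

- the top interval, with at most $K+1$ choices;
- the set of free levels, with at most $2^N$ choices;
- a child at each level, with at most $K$ choices at free levels and $C_2$ at the others;
- a point of $\mathcal T$ in the bottom interval, with at most $KT^{\varepsilon_1}$ choices.

The total count is $\ll_K(4C_2)^NK^{\varepsilon_1N}T^{\varepsilon_1}$. This is $\ll_KT^{3\varepsilon_1}$ once $4C_2\le K^{\varepsilon_1}$. ∎

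## 5. Digits

Fix a positive integer $L$, and let $\theta>0$ be small in terms of $L$. For $t\in\mathcal T$ and a level $k$, define the *window*
$$\mathcal W_k=\{j\in L\mathbb Z_{\ge0}:\ e^{J_k}<e^t|\rho_j|\le e^{J_{k+1}}\}.$$
The windows are disjoint. Let $\mathcal W$ be their union. Call $j\in\mathcal W$ a *digit* of $v$ if $\|\rho_j\xi_v\|\ge\theta$. Let $U_k$ be the span of the vectors in $\mathcal B_t(2T^B)$ that have no digit in $\mathcal W_k$.

**Lemma 5.1.** *There are $C_0$ and $K_0$, depending only on $m$, $n$ and the system, with the following property. If $K\ge K_0$ and $w$ is typical, then $\rho(t)\tilde\xi_v$ is $(k,C_0)$-arithmetic for all $v\in U_k\cap\mathcal B_t(2T^B)$.*

*Proof.* By Lemma 3.2, such a $v$ is a rational combination of at most $d$ of the spanning vectors, with coefficients of height $O_B(\log T)\le J_k$. So we may assume that $v$ has no digit in $\mathcal W_k$.

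For $x\in\mathbb R$, let $\iota(x)\in F\otimes\mathbb R$ have coordinate $x$ at $u_0$ and $0$ at the other infinite places. Let $(\gamma_a^*)$ be the basis dual to $(\gamma_a)$ for the trace form, and put $\mathfrak M=\sum\mathbb Z\gamma_a^*$. The coordinates of $\iota(x)$ in the basis $(\gamma_a^*)$ are the real numbers $\gamma_ax$. Hence for each $j\in\mathcal W_k$ there is $y_j\in\mathfrak M^m$ within $O(\theta)$ of $\iota(\rho_j\tilde\xi_v)$.

Suppose that $j,j+L\in\mathcal W_k$, and put $r=\rho_{j+L}/\rho_j$. The vector $y_{j+L}-ry_j$ has size $O_L(\theta)$ and lies in the discrete group $(\mathfrak M+r\mathfrak M)^m$. There are finitely many possible $r$, so this vector vanishes if $\theta$ is small in terms of $L$. Therefore
$$\beta=\rho(t)\,y_j/\rho_j$$
does not depend on $j\in\mathcal W_k$.

Taking the last $j$ of the window and using (2.3) gives $\operatorname{ht}(\beta)=O(J_k)$. Terms depending on $L$ or $B$ are absorbed here because $T$ is large. Taking the first $j$ gives
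$$|\rho(t)\tilde\xi_v-\beta|\ll|\rho(t)/\rho_j|\ll_Le^{-J_{k+1}}.$$

It remains to check that $\beta\in\mathcal Y$. Suppose that $\sigma_u>0$ for some $u\ne u_0$. Since $|y_j|_u\ll1$, the first $j$ and (2.4) give $|\beta|_u\le e^{-\sigma_uKJ_k/2}$. For large $K$, (2.2) forces $\beta=0$. ∎

Put $D(v)=\sum_{j\in\mathcal W}\|\rho_j\xi_v\|^2$.

**Lemma 5.2.** *Let $K\ge K_0$, let $w$ be typical, and suppose that $\rho(t)\notin X_t(C_0)$.*

*(i) Every nonzero $v\in\mathcal B_t(T^B)$ has more than $\varepsilon_1N$ digits.*

*(ii) For each fixed $\Theta\ge1$, at most $(\log T)^{O(1)}$ vectors $v\in\mathcal B_t(T^B)$ satisfy $D(v)\le\Theta\varepsilon_1N$. The exponent may depend on all the fixed constants.*

*Proof.* By Lemma 5.1 and the hypothesis,
$$\text{every nonzero }v'\in\mathcal B_t(2T^B)\text{ lies outside }U_k\text{ for more than }\varepsilon_1N\text{ levels }k. \tag{5.1}$$
This gives (i).

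For (ii), call $k$ *light* for $v\in\mathcal B_t(T^B)$ if $\sum_{j\in\mathcal W_k}\|\rho_j\xi_v\|^2\le\Theta$. Let $Z_k$ be the set of $j\in\mathcal W_k$ such that $\|\rho_j\xi_v\|\ge\theta/2$ for some $v$ for which $k$ is light. By (2.1) there is an integer $h\ll_B\log T$ with $2^h>\#\mathcal B_t(hT^B)$. We claim that
$$\#Z_k\le h\Theta(2h/\theta)^2. \tag{5.2}$$

If $k$ is light for $v$, then at most $\Theta(2h/\theta)^2$ indices $j\in\mathcal W_k$ have $\|\rho_j\xi_v\|\ge\theta/(2h)$. So if (5.2) fails, we can choose successively pairs $(j_1,v_1),\dots,(j_h,v_h)$, with $k$ light for each $v_i$, such that
$$\|\rho_{j_i}\xi_{v_i}\|\ge\frac\theta2,\qquad\|\rho_{j_i}\xi_{v_{i'}}\|<\frac\theta{2h}\quad(i'<i).$$
By subadditivity, no $v_i$ is a signed sum of distinct earlier ones. The $2^h$ subset sums are therefore distinct. They lie in $\mathcal B_t(hT^B)$, which is impossible. This proves (5.2).

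Partition $(\mathbb R/\mathbb Z)^{gm}$ into finitely many cubes of side less than $\theta$. The *pattern* of $v$ at a light level $k$ consists of the indices $j\in\mathcal W_k$ with $\|\rho_j\xi_v\|\ge\theta/2$ and, for each of them, the cube containing $(\gamma_a\rho_j\xi_v\cdot\mathbf d_i)_{a,i}$. There are at most $4\Theta/\theta^2$ such indices, all in $Z_k$. Hence there are $(\log T)^{O(1)}$ patterns. If two vectors have the same pattern at level $k$, their difference has no digit in $\mathcal W_k$, so it lies in $U_k$.

Now suppose that $D(v)\le\Theta\varepsilon_1N$. At most $\varepsilon_1N$ levels fail to be light for $v$. By (5.1), every nonzero $v'\in\mathcal B_t(2T^B)$ lies outside $U_k$ for some $k$ that is light for $v$. Lowering the dimension one step at a time, we find at most $d$ levels, light for $v$, over which
$$\mathcal B_t(2T^B)\cap\bigcap U_k=\{0\}.$$
These levels and the patterns of $v$ at them determine $v$. There are at most $(N+1)^d$ choices of levels, and (ii) follows. ∎

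## 6. Proof of Theorem 1.2

Fix $K\ge K_0$ so that Proposition 4.2 holds with $C=C_0+1$. We then choose $L$, $\theta$ and $\Theta$, in this order.

*A product formula.* For $j\in L\mathbb Z_{\ge0}$, the *block* at $j$ is $w_{j+1}\dots w_{j+L}$. Let $\mathcal G$ be the $\sigma$-algebra recording how often each letter occurs in each block. Given $\mathcal G$, these $\rho_j$ are known, and the blocks are independent and uniformly distributed over their rearrangements. Thus
$$b=\sum_{j\in L\mathbb Z_{\ge0}}\rho_jY_j,\qquad Y_j=\phi_{w_{j+1}}\cdots\phi_{w_{j+L}}(0),$$
is a sum of conditionally independent terms.

Call a block *rich* if it contains every letter at least $L_0$ times, and *poor* otherwise. Here $L_0$ exceeds by $2$ the length of a longest word used to define the $\gamma_a$. For each $a$ and $i$, a rich block has two rearrangements whose values of $Y_j$ differ by $\gamma_a\mathbf d_i$: begin with the word for $\gamma_a$, and continue with the two letters defining $\mathbf d_i$, in either order.

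A finitely supported probability measure $\nu$ satisfies
$$1-|\hat\nu(\xi)|^2=\sum_{x,y}\nu(x)\nu(y)\big(1-\cos2\pi\xi\cdot(x-y)\big).$$
It follows that for some $c_L>0$,
$$\Phi(\xi):=\big|\mathbb E(e^{2\pi i\xi\cdot b}\mid\mathcal G)\big|\le\exp\Big(-c_L\sum_{j\text{ rich}}\|\rho_j\xi\|^2\Big). \tag{6.1}$$

*Poor blocks.* Let $\varpi$ be the probability that a block is poor. It tends to $0$ as $L\to\infty$. Let $x_j\in[0,1]$ depend only on $w_1,\dots,w_j$ and vanish for $j>T^2$. By convexity,
$$\mathbb E\big(\varpi^{-x_j1_{j\text{ poor}}}\mid w_1,\dots,w_j\big)\le1+x_j\le e^{x_j}.$$
Successive conditioning and Markov's inequality give, for large $L$,
$$\mathbb P\Big(\sum x_j\ge\varepsilon_1N,\ \ \sum_{j\text{ poor}}x_j\ge\tfrac12\sum x_j\Big)\le\exp\Big(-\big(\tfrac12\log\varpi^{-1}-1\big)\varepsilon_1N\Big).$$

For every $t\in\mathcal T$ and $v\in\mathcal B_t(T^B)$, apply this to two sequences: the indicator of the digits of $v$, and $1_{\mathcal W}(j)\|\rho_j\xi_v\|^2$. There are $T^{O_B(1)}$ sequences in all, and $N\gg_K\log T$. So we can fix $L$ such that the union of these events has probability at most $T^{-4}$. Let $\mathcal H$ be the event that none of them occurs and $w$ is typical. Then $\mathbb P(\mathcal H^c)\le2T^{-4}$.

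*Proof of (a).* Suppose that $\mathcal H$ holds and $\rho(t)\notin X_t(C_0)$. By (6.1) and Lemma 5.2,
$$\sum_{0\ne v\in\mathcal B_t(T^B)}\Phi(\xi_v)\le(\log T)^{O(1)}e^{-c_L\theta^2\varepsilon_1N/2}+T^{O_B(1)}e^{-c_L\Theta\varepsilon_1N/2}.$$
For large $\Theta$ and a suitable $c>0$, the right side is at most $T^{-c}$.

Let $\mathcal E_t\in\mathcal G$ be the event that the sum on the left exceeds $T^{-c}$. We have shown that
$$\mathcal E_t\subset\mathcal H^c\cup\{\rho(t)\in X_t(C_0)\}. \tag{6.2}$$
Let $\mu_t''$ and $\mu_t'$ be the images under $b$ of $\mathbb P$ restricted to $\mathcal E_t$ and to its complement. Since $\mathcal E_t\in\mathcal G$, part (a) holds.

*Proof of (b).* Fix $\xi,y,\eta$. Let $j_0$ be the first index with $|\rho_{j_0}\xi|\le1/r_*$, so that $|\rho_{j_0}\xi|\ge1$. Choose $h\asymp\log T$ with $\max|r_\ell|^h\le1/T$.

Let $\mathcal A$ be the union of the cylinders of length $j_0+h$ which meet the event $\langle\xi\cdot b+y\rangle\le\eta$. On $\mathcal A$ we have $\langle\xi\cdot b+y\rangle\ll\eta$. Lemma 3.1 gives
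$$\mathbb P(\mathcal A\mid w_1,\dots,w_{j_0})\ll\eta^\kappa.$$

Delete the letters $w_{j_0+1},\dots,w_{j_0+h}$ to obtain a word $w'$, with corresponding quantity $\rho'(t)$. This word has the same law as $w$. It is conditionally independent of $\mathcal A$ given $w_1,\dots,w_{j_0}$.

The ratio $\rho'(t)/\rho(t)$ is a product of $O(h)$ factors $r_\ell^{\pm1}$, so its height is below $J_k$ at every level. Hence $\rho(t)\in X_t(C_0)$ implies $\rho'(t)\in X_t(C_0+1)$. By (6.2), for some constant $C_3$,
$$\mu_t''\{\langle\xi\cdot b+y\rangle\le\eta\}\le2T^{-4}+C_3\eta^\kappa\,\mathbb P\big(\rho(t)\in X_t(C_0+1)\big).$$
Thus (b) holds with
$$\pi_t=2T^{-3}+C_3\,\mathbb P\big(\rho(t)\in X_t(C_0+1)\big).$$
Proposition 4.2 gives $\sum\pi_t\ll T^{4\varepsilon_1}$, so $\sum\pi_t\le T^\varepsilon$ for large $T$. ∎

*Proof of Corollary 1.3.* Fix a nonnegative Schwartz function of integral $1$ whose Fourier transform is supported in $[-1,1]^d$. Convolve $f$ with its rescaling to scale $T^{-B}$. This changes $f$ by $O(T^{-B}\operatorname{Lip}f)$. The result is a trigonometric polynomial with frequencies $a_{-t}v$, where $v\in\mathcal B_t(T^B)$. Its coefficients have modulus at most $\bar f$, because $f\ge0$.

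Write $f_z(b)=f(z+(e^tb,0))$. Integrating against $\mu_t'$ and using (a), we get
$$|\mu(f_z)-\bar f|\le T^{-c}\bar f+O(T^{-B}\operatorname{Lip}f)+\max\big(\mu_t''(f_z),\ \pi_t\bar f\big). \tag{6.3}$$
The corollary follows. ∎

**Remark 6.1.** Suppose that the ratios are arbitrary reals, the fixed points lie in no hyperplane, and $\hat\mu$ has power decay. Then Theorem 1.2 still holds, and hence so do Theorems 1.5, 1.7 and 1.9.

Indeed, let $v_0$ minimize $|\zeta_v|$ among nonzero $v\in\Lambda^*$ with $|\xi_v|<e^{T/2}$. If $t\in\mathcal T$ and $\mathcal B_t(T^B)$ contains such a vector $v$, then $T^{-B}\le e^{\omega t}|\zeta_{v_0}|\le T^B$. This allows $O_B(\log T)$ times. Take $\mu_t''=\mu$ at these times, and $\mu_t'=\mu$ at all others.

On the line, power decay holds for all vectors of positive ratios outside a set of Hausdorff dimension zero, by Solomyak [So].

## 7. Application to homogeneous dynamics

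Fix $A$, and a non-increasing $\psi$ satisfying (1.1) with $\delta\le1$. Let $\Lambda=\Lambda_A$, so that
$$\Lambda^*=\{(k,\ l-A^{\mathsf T}k):k\in\mathbb Z^m,\ l\in\mathbb Z^n\}.$$
Put $t_1=3$ and $t_{i+1}=t_i+\lceil\log t_i\rceil$. For integers $t$, define
$$P_t=\{(x,y):e^{\omega t}\le|y|<e^{\omega(t+1)},\ |x|<\psi(|y|)\},\qquad\Omega_i=\bigcup_{t_i\le t<t_{i+1}}P_t .$$
Fix $M\ge1$ and set
$$G_i(z)=\min\{M,\ \#((\Lambda+z)\cap\Omega_i)\}.$$
A bar denotes the mean over $\mathbb R^d/\Lambda$, and we identify $b\in\mathbb R^m$ with $(b,0)$. Implied constants may now depend on $\psi$ and $M$.

**Proposition 7.1.** *Let $\mu$ be admissible. If $\sum\bar G_i<\infty$, then $\sum G_i(b)<\infty$ for $\mu$-almost every $b$. If $\sum\bar G_i=\infty$, then $\sum_{i\le I}G_i(b)\sim\sum_{i\le I}\bar G_i$ for $\mu$-almost every $b$.*

*Proof. Step 1: smoothing.* Put $B_1=d\omega+2$ and
$$f_i^+(z)=\sup_{z'}\big(G_i(z')-Mt_i^{B_1}|a_{t_i}(z-z')|\big),\qquad f_i^-(z)=\inf_{z'}\big(G_i(z')+Mt_i^{B_1}|a_{t_i}(z-z')|\big).$$
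These functions are periodic, and $Mt_i^{B_1}$-Lipschitz in the variable $a_{t_i}z$. They satisfy $0\le f_i^-\le G_i\le f_i^+\le M$. They agree at $z$ unless $a_{t_i}(\Lambda+z)$ comes within $t_i^{-B_1}$ of the boundary of $a_{t_i}\Omega_i$.

Since $\psi$ is monotone, $a_{t_i}\Omega_i$ is a difference of two sets which are stable under decreasing the moduli of the coordinates. Both lie in a cube of side $O(t_i^\omega)$. Within an orthant, a line parallel to the diagonal meets the $\vartheta$-neighbourhood of the boundary of such a set in length $O(\vartheta)$. Hence
$$\overline{f_i^+}-\overline{f_i^-}\ll t_i^{-B_1+(d-1)\omega}\le t_i^{-2}.$$
So it suffices to prove the proposition for $f_i=f_i^+$ and for $f_i=f_i^-$.

*Step 2: the targets lie in thin slabs.* Put $\delta'=\delta m/d$ and $\varepsilon=\kappa\delta'/3$. For each integer $t\in[t_i,t_{i+1})$, Minkowski's theorem gives a nonzero $v_t\in\Lambda^*$ with
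$$e^{-t}|\xi_{v_t}|\le t_i^{\delta-\delta'},\qquad e^{\omega t}|\zeta_{v_t}|\le t_i^{-\delta'}.$$
If $f_i(z)>0$, then for one of these $t$ the set $a_t(\Lambda+z)$ contains a point $(x,y)$ with $|x|\ll t_i^{-\delta}$ and $|y|\ll1$. Therefore
$$f_i(z)>0\quad\Longrightarrow\quad\langle v_t\cdot z\rangle\ll t_i^{-\delta'}\ \text{ for some }t\in[t_i,t_{i+1}). \tag{7.1}$$
In particular, $\bar f_i\ll t_i^{-2\varepsilon}$.

*Step 3: the cusp.* Put $B_2=\omega+2/\kappa$, and suppose that $\Delta(t_i)<t_i^{-B_2}$. A vector $v$ attaining $\Delta(t_i)$ has $\xi_v\in\mathbb Z^m\setminus\{0\}$. Moreover, $f_i(z)>0$ implies $\langle v\cdot z\rangle\ll t_i^{-2/\kappa}$. By Lemma 3.1, both $\mu(f_i)$ and $\bar f_i$ are $O(t_i^{-2})$.

We may therefore replace these $f_i$ by $0$. Below we only need to consider indices with $\Delta(t_i)\ge t_i^{-B_2}$.

*Step 4: a uniform first moment.* Put $\Sigma_I=\sum_{i\le I}\bar f_i$. Let $\mu^*$ be the image of $\mu$ under $b\mapsto rb+\tau$, where $|r|=e^{-s}\le1$. We claim that for some $c'\in(0,1)$, uniformly in $r$, $\tau$ and $I$,
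$$\sum_{i\le I,\ t_i\ge s}|\mu^*(f_i)-\bar f_i|\ll1+\Sigma_I^{1-c'}. \tag{7.2}$$

Call $i$ *slow* if $|\xi_{v_t}|<e^s$ for some $t\in[t_i,t_{i+1})$. Let $v^\circ$ minimize $|\zeta_v|$ among nonzero $v\in\Lambda^*$ with $|\xi_v|<e^s$. Since $|v^\circ|_{t_i}\ge t_i^{-B_2}$, a slow index with $t_i\ge s$ satisfies
$$s\le t_i\le s+B_2\log t_i\qquad\text{or}\qquad t_i^{-B_2}\le e^{\omega t_i}|\zeta_{v^\circ}|\le1 .$$
As $t_{i+1}-t_i\ge\log t_i$, each alternative allows $O(1)$ indices. So the slow indices contribute $O(1)$ to (7.2).

For the other indices, (7.1) and Lemma 3.1 give $\mu^*(f_i)\ll t_i^{-2\varepsilon}$. Hence those with $t_i-s\le t_i^\varepsilon$ also contribute $O(1)$.

Group the remaining indices according to $T\le t_i-s<2T$, where $T$ is a power of $2$. Groups with bounded $T$ contribute $O(1)$. Within a group we have $T\le t_i\le(2T)^{1/\varepsilon}$. So, for a fixed large $B$ and all large $T$,
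$$\Delta(t_i)\ge T^{-B},\qquad Mt_i^{B_1}\le T^{B-2}.$$

Apply Theorem 1.2 at the times $t_i-s$ to the lattice $\{(x/r,\ |r|^\omega y):(x,y)\in\Lambda\}$. This lattice is $a_s\Lambda$ up to a reflection. The frequencies $r\xi_{v_t}$ have norm at least $1$. So (7.1) and Theorem 1.2(b), with $\eta\asymp T^{-\delta'}$, bound the last term in (6.3). We obtain
$$|\mu^*(f_i)-\bar f_i|\le T^{-c}\bar f_i+O(T^{-2}+\pi_{t_i-s}T^{-2\varepsilon}).$$

The $O$-terms sum to $O(T^{-\varepsilon})$ over a group, and to $O(1)$ over all groups. Put $c'=\min(c\varepsilon,1/2)$. Since $\Sigma_i\le Mt_i$, we have $T^{-c}\ll\Sigma_i^{-c'}$. Finally, $\sum_{i\le I}\bar f_i\Sigma_i^{-c'}\ll\Sigma_I^{1-c'}$, where terms with $\bar f_i=0$ are omitted. This proves (7.2).

*Step 5: conclusion.* If $\Sigma_I$ is bounded, then (7.2) with $\mu^*=\mu$ gives $\sum\mu(f_i)<\infty$, and we are done.

Suppose that $\Sigma_I\to\infty$, and put $S_I=\sum_{i\le I}f_i(b)$. For a given $i$, condition on the letters up to the first $j$ with $|\rho_j|\le e^{-t_i}t_i^{-B_1-2}$. On each resulting cylinder, $f_i$ oscillates by $O(t_i^{-2})$. The conditional law of $b$ is a measure $\mu^*$ with $s=t_i+O(\log t_i)$. Only $O(1)$ indices $i'>i$ have $t_{i'}<s$. So for large $I$, (7.2) gives
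$$\mu\Big(f_i\sum_{i<i'\le I}f_{i'}\Big)\le\big(\mu(f_i)+O(t_i^{-2})\big)\big(\Sigma_I-\Sigma_i+O(\Sigma_I^{1-c'})\big).$$

Sum over $i$, and use $f_i^2\le Mf_i$ together with (7.2) for $\mu$. This yields
$$\mu(S_I^2)\le\Sigma_I^2+O(\Sigma_I^{2-c'}),\qquad\mu(S_I)=\Sigma_I+O(\Sigma_I^{1-c'}).$$
Hence $\mu((S_I-\Sigma_I)^2)\ll\Sigma_I^{2-c'}$.

Let $I_k$ be the least index with $\Sigma_{I_k}\ge k^{2/c'}$. By Chebyshev's inequality and the Borel–Cantelli lemma, $S_{I_k}/\Sigma_{I_k}\to1$ almost surely. Since $\Sigma_{I_{k+1}}/\Sigma_{I_k}\to1$, monotonicity gives $S_I/\Sigma_I\to1$. ∎

## 8. Diophantine approximation

### 8.1. Proof of Theorem 1.5

Take $M=1$. Then $b\in W_A(\psi)$ if and only if $\sum G_i(b)=\infty$. By Proposition 7.1, $\mu(W_A(\psi))$ is $0$ or $1$ according as $\sum\bar G_i$ converges or diverges. This series does not involve $\mu$, and $\operatorname{Leb}$ is itself admissible. ∎

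### 8.2. Proof of Theorems 1.7 and 1.9

For a compact set $\mathcal C$ of lattices, let $\Omega_i^{\mathcal C}$ be the union of those $P_t\subset\Omega_i$ for which $a_t\Lambda\in\mathcal C$.

**Lemma 8.1.** *Under (1.1), every translate of $\Lambda$ has $O_{\mathcal C}(1)$ points in $\Omega_i^{\mathcal C}$.*

*Proof.* Split $[t_i,t_{i+1})$ into $O(1)$ intervals of length at most $\delta\log t_i$. In one of them, let $t$ be the last integer with $a_t\Lambda\in\mathcal C$, if there is one. By (1.1), $a_t$ maps every $P_{t'}$ with $t'\le t$ in this interval into a fixed bounded set. A translate of a lattice in $\mathcal C$ has boundedly many points in that set. ∎

*Proof of Theorem 1.7.* The function $\Psi(t)=e^{mt}\psi(e^{\omega t})^m$ is non-increasing. The series in the theorem converges exactly when $\sum_t\Psi(t)$ does, and
$$\operatorname{vol}P_t=2^dm\int_t^{t+1}\Psi .$$

In case (i), monotonicity gives $\Psi(t)\ll1/t$, so (1.1) holds. Also $\sum\bar G_i\le\sum\operatorname{vol}P_t<\infty$. Proposition 7.1 gives $\mu(W_A(\psi))=0$.

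In case (ii), replace $\Psi(t)$ by $\min(\Psi(t),1/(1+t))$. This shrinks $W_A(\psi)$ and ensures (1.1). By Cauchy condensation, the series still diverges. Take $M=1$, and take $\mathcal C$ from the definition of recurrence. The mean number of points of $\Lambda+z$ in a set is its volume, so Lemma 8.1 gives
$$\sum_i\bar G_i\gg\sum_i\operatorname{vol}\Omega_i^{\mathcal C}\gg\sum_{t\ge3,\ a_t\Lambda\in\mathcal C}\Psi(t+1).$$
The last sum diverges, because $\Psi$ is monotone and these $t$ have positive lower density. Proposition 7.1 gives $\mu(W_A(\psi))=1$. ∎

*Proof of Theorem 1.9.* The forward orbit of $\Lambda$ lies in a compact set. By Lemma 8.1, we can choose $M$ so that $G_i(z)=\#((\Lambda+z)\cap\Omega_i)$ for all $i$ and $z$. Then $\bar G_i=\operatorname{vol}\Omega_i$.

Each $\Omega_i$ contributes at most $M$ both to the count and to the volume. Proposition 7.1 therefore shows that the count is almost surely asymptotic to
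$$\int_{1\le|y|\le Q}(2\psi(|y|))^m\,dy.$$
Since $\psi$ is monotone and this integral diverges, it is asymptotic to the sum in the theorem. ∎

### 8.3. Proof of Theorem 1.10

(i) Let $\mu$ be the law of $b=\sum_{j\ge0}x_j\alpha^{-j}$, where the $x_j\in\{0,1\}$ are independent and $\mathbb P(x_j=0)=\alpha^{-1/4}$. It is non-atomic by Lemma 3.1.

The probability that position $N$ is followed by $\lceil3\log_\alpha N\rceil$ zeros is $\asymp N^{-3/4}$. Along $N=\lfloor k^{4/3}\rfloor$, with $k$ large, these events are independent and their probabilities have a divergent sum. So almost surely, for infinitely many $N$, the partial sum $b_N=\sum_{j\le N}x_j\alpha^{-j}$ satisfies
$$|b-b_N|\ll\alpha^{-N}N^{-3}.$$

As $\alpha$ is a unit, $b_N=-(q\alpha+p)$ with integers $p,q$. The conjugate of $b_N$ is $O(\alpha^N)$, so $|q|\ll\alpha^N$. If $b\notin\mathbb Z[\alpha]$, infinitely many distinct $q$ arise in this way. Hence $b\in W_\alpha(\psi)$.

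(ii) The number $\alpha=\sum_{k\ge0}3^{-2^k}$ has bounded partial quotients [Sh]. Put $Q_k=3^{2^k}$ and $\eta_k=1/(20\sqrt k)$. Then $\langle Q_k\alpha\rangle\le2/Q_k$.

Define $\psi(q)=\eta_k/Q_k$, where $k\ge1$ is least with $q\le\eta_kQ_k$. This function is non-increasing, and $q\psi(q)\le\eta_k^2\ll1/\log\log q$ for large $q$. Also $\sum\psi(q)=\infty$, because $\sum\eta_k^2=\infty$. By Kurzweil's theorem, $W_\alpha(\psi)$ has full Lebesgue measure.

Suppose that $\langle q\alpha+b\rangle<\psi(|q|)$, and let $k$ correspond to $|q|$. Then
$$\langle Q_kb\rangle\le Q_k\langle q\alpha+b\rangle+|q|\langle Q_k\alpha\rangle<3\eta_k<1/6 .$$
But if $b-1/2$ lies in the middle-third Cantor set, then $\langle3^jb\rangle\ge1/6$ for every $j\ge0$. So no such $b$ belongs to $W_\alpha(\psi)$. ∎
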